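\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Interpolating sequences in arbitrary de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the multiplier interpolating sequences and the universal interpolating sequences of $\cH(b)$ for every holomorphic self-map $b$ of the disk. Hartmann and Lamberti treated non-extreme rational $b$, for which the two classes coincide. We show that they still coincide under a Muckenhoupt $A_\infty$ condition, and are then described by weak separation and a Carleson measure condition. Both assertions fail for some non-extreme $b$. For Pythagorean mates with zeros of real order we obtain explicit criteria and a $0$--$1$ law.
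\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a reproducing kernel Hilbert space on the unit disk $\bD$. Throughout, $\Lambda=(\lambda_n)_{n\ge1}$ is an infinite sequence of distinct points of $\bD$, and $\kappa_n$ is the normalized kernel at $\lambda_n$. The sequence is \emph{multiplier interpolating} if the restrictions to $\Lambda$ of the multipliers of $\cH$ fill $\ell^\infty$. It is \emph{universal interpolating} if $f\mapsto(\langle f,\kappa_n\rangle)_n$ maps $\cH$ onto $\ell^2$, that is, if $(\kappa_n)$ is a Riesz sequence. The first property implies the second \cite[Chapter 9]{AM}. The second implies \emph{weak separation} and the \emph{Carleson measure condition}:
\begin{gather}
\sup_{n\ne k}|\langle\kappa_n,\kappa_k\rangle|<1,\tag{WS}\label{WS}\\
\sum_n|\langle f,\kappa_n\rangle|^2\lesssim\|f\|^2,\qquad f\in\cH.\tag{CM}\label{CM}
\end{gather}
In the Hardy space $H^2$, each kind of interpolation is equivalent to \eqref{WS}+\eqref{CM}, and also to
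\begin{equation}\tag{C}\label{C}
\inf_n\prod_{k\neq n}\Big|\frac{\lambda_n-\lambda_k}{1-\ol{\lambda_k}\lambda_n}\Big|>0,
\end{equation}
by the theorems of Carleson \cite{Ca} and Shapiro--Shields \cite{SS}. The equivalence with \eqref{WS}+\eqref{CM} holds in every normalized complete Pick space \cite{AHMR}.

For a holomorphic $b:\bD\to\bD$, the de Branges--Rovnyak space $\cH(b)$, with norm $\|\cdot\|_b$, has the kernel
\[
k^b_\lambda(z)=\frac{1-\ol{b(\lambda)}b(z)}{1-\ol\lambda z}.
\]
Let $m$ be normalized Lebesgue measure on $\bT=\partial\bD$, and put $\Delta=(1-|b|^2)^{1/2}$ on $\bT$. The function $b$ is \emph{non-extreme} if $\log\Delta\in L^1$. Its \emph{Pythagorean mate} is then the outer function $a$ with $|a|=\Delta$ and $a(0)>0$. One calls $(a,b)$ a \emph{corona pair} if $\inf_\bD(|a|+|b|)>0$. The \emph{Clark measure} of $b$ is the measure $\sigma$ whose Poisson integral is $\re\frac{1+b}{1-b}$.

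Extending work of Serra \cite{Se} and Chac\'on \cite{Ch}, Hartmann and Lamberti \cite{HL} proved the following. Let $b$ be rational and non-extreme, and let $\zeta_j$ be the zeros of $a$ on $\bT$, with multiplicities $\alpha_j$. Then both kinds of interpolation are equivalent to \eqref{C} together with
\begin{equation}\label{sum}
\sum_n\frac{1-|\lambda_n|^2}{|\zeta_j-\lambda_n|^{2\alpha_j}}<\infty\quad\text{for every }j.
\end{equation}
The theorem of \cite{AHMR} applies when $\cH(b)$ is a complete Pick space \cite{Chu} or a harmonically weighted Dirichlet space \cite{BDL}. For other $b$, the closest result concerns universal interpolation under the restriction $\sup_n|b(\lambda_n)|<1$. It is due to Hru\v s\v c\"ev, Nikol'ski\u\i\ and Pavlov \cite{HNP} for inner $b$, and to Fricain \cite{Fr} in general.

We solve both problems with no restriction on $b$ or $\Lambda$. For $\lambda\in\bD$, $0<r\le\infty$ and $h\ge0$, set
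\[
I(\lambda,r)=\{\zeta\in\bT:|\zeta-\lambda|<r\},\qquad A_h(\lambda,r)=\int_{I(\lambda,r)}\frac{h(\zeta)}{|\zeta-\lambda|}\,dm(\zeta).
\]
Call $h$ \emph{admissible} if $h^2\Delta^{-2}dm$ is a Carleson measure for $\cH(b)$, that is,
\[
\int_\bT|f|^2\frac{h^2}{\Delta^2}\,dm\le N^2\|f\|_b^2,\qquad f\in\cH(b).
\]
The least such $N$ is denoted by $\|h\|_*$. We use the conventions $0/0=0$ and $1/0=\infty$. Let $\cW$ be the convex set of finite sums $W=\sum_j|f_j|^2$ with $0<\sum_j\|f_j\|_b^2\le1$, and define
\[
\gamma_W(\lambda,r)=\int_{I(\lambda,r)}\frac{\Delta^2\,dm}{W|\zeta-\lambda|^2},\qquad
\rho_\varepsilon(\lambda)=\inf\{r:\gamma_W(\lambda,r)\ge\varepsilon\text{ for all }W\in\cW\}.
\]
Thus $1-|\lambda|\le\rho_\varepsilon(\lambda)\le\infty$.

\begin{thm}\label{T1}
For every holomorphic $b:\bD\to\bD$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is multiplier interpolating for $\cH(b)$.
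\item For some $\varepsilon>0$ and $K\ge1$, the numbers $\rho_n=\rho_\varepsilon(\lambda_n)$ satisfy
\[
\min(\rho_n,\rho_k)\le K|\lambda_n-\lambda_k|\quad(n\ne k),\qquad
\sup_{W\in\cW}\sum_n\frac1{\gamma_W(\lambda_n,K\rho_n)}<\infty.
\]
\item There are $K\geq1$, radii $r_n>0$ and functions $h_n\ge0$ vanishing off $I(\lambda_n,r_n)$, such that $h=(\sum_nh_n^2)^{1/2}$ is admissible and
\[
\min(r_n,r_k)\le K|\lambda_n-\lambda_k|\quad(n\ne k),\qquad
1\le A_{h_n}(\lambda_n,r_n)\le A_h(\lambda_n,r_n)\le K.
\]
\end{enumerate}
\end{thm}

Condition (ii) consists of a separation condition and an embedding inequality. When $b=0$ and $\varepsilon$ is small, $\rho_n\simeq1-|\lambda_n|$. The separation is then the usual one, and the embedding is Carleson's, with harmonic means of $W$ in place of point values.

\begin{thm}\label{T2}
For every holomorphic $b:\bD\to\bD$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
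\item $\Lambda$ is universal interpolating for $\cH(b)$.
\item $\Lambda$ satisfies \eqref{C} and \eqref{CM}, and there is a non-extreme $b_1$, with mate $a_1$, such that $b_1=b$ on $\Lambda$ and
\begin{equation}\label{ent}
\inf_n\frac{|a_1(\lambda_n)|^2}{1-|b_1(\lambda_n)|^2}>0.
\end{equation}
\item $\Lambda$ is multiplier interpolating for $\cH(b_1)$, for some holomorphic $b_1:\bD\to\bD$ with $b_1=b$ on $\Lambda$.
\end{enumerate}
Any $b_1$ as in (ii) can be used in (iii).
\end{thm}

The next two results show how far the equivalence found in \cite{HL} extends.

\begin{thm}\label{T3}
Suppose that the Clark measure of $b$ is $w\,dm$ with $w\in A_\infty$, or that $(a,b)$ is a corona pair with $|a|^2\in A_\infty$. Then multiplier interpolation, universal interpolation and \eqref{WS}+\eqref{CM} are equivalent in $\cH(b)$.
\end{thm}

This covers all non-extreme rational $b$, and every $\cH(b)$ that is a harmonically weighted Dirichlet space (Remark \ref{R}).

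\begin{thm}\label{T4}
There is a corona pair $(a,b)$, with $b=(1+\Theta)/2$ and $\Theta$ inner, such that in $\cH(b)$ some universal interpolating sequence is not multiplier interpolating, and some sequence satisfying \eqref{WS} and \eqref{CM} is not universal interpolating.
\end{thm}

We do not determine the exact class of $b$ for which the conclusion of Theorem \ref{T3} holds. Our last result contains both main theorems of \cite{HL}, which correspond to integer exponents.

\begin{cor}\label{T5}
Let $(a,b)$ be a corona pair with $|a(\zeta)|\simeq\prod_{j=1}^l|\zeta-\zeta_j|^{\alpha_j}$ on $\bT$, where the $\zeta_j\in\bT$ are distinct and the $\alpha_j>1/2$ are real. Then both kinds of interpolation are equivalent to \eqref{C}+\eqref{sum}.

Let $\lambda_n=s_ne^{i\vartheta_n}$, with fixed $s_n\in(0,1)$ and independent uniformly distributed $\vartheta_n$. Put $\alpha=\max_j\alpha_j$ and $N_k=\#\{n:2^{-k-1}<1-s_n\le2^{-k}\}$. Then $\Lambda$ is interpolating with probability $1$ if
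\[
\sum_n(1-s_n)^{1/(2\alpha)}<\infty\quad\text{and}\quad\sum_kN_k^22^{-k}<\infty,
\]
and with probability $0$ otherwise.
\end{cor}

The proofs rest on a description of multipliers by a jump across $\bT$ (Proposition \ref{mult}). Multipliers of $\cH(b)$ were studied by Lotto and Sarason \cite{LS1,LS2} and Su\'arez \cite{Su}. For extreme $b$, the idea of attaching a conjugate function to a multiplier is theirs. For non-extreme $b$ we use the lifting theorem of Treil and Volberg \cite{TV}. The interpolating functions are built with the exponential damping of Jones \cite{Jo}, applied to symmetric functions as in the theory of Denjoy domains \cite{GJ}.

\subsection{Notation}
The relation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the variable quantities, and $X\simeq Y$ means that both inequalities hold. We write $P[\cdot]$ for the Poisson integral, $P_\pm$ for the Riesz projections, and $y_n=1-|\lambda_n|$. We often use
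\[
m(I(\lambda,r))\lesssim r,\qquad\int_{\bT\setminus I(\lambda,r)}\frac{dm}{|\zeta-\lambda|^2}\lesssim\frac1r.
\]

\section{Preliminaries}

\subsection{De Branges--Rovnyak spaces}
The following facts can be found in \cite{Sa,FM}. A function $f\in H^2$ lies in $\cH(b)$ if and only if $P_+(\bar bf)=P_+(\Delta g)$ for some $g\in L^2$, and then $\|f\|_b^2=\|f\|_2^2+\min\|g\|_2^2$. Equivalently, $\|f\|_b^2$ is the minimum, over $f^-\in\ol{zH^2}$, of
\begin{equation}\label{E}
E(f,f^-)=\int_\bT\Big(|f|^2+\frac{|f^--\bar bf|^2}{\Delta^2}\Big)dm
=\int_\bT\Big(|f^-|^2+\frac{|f-bf^-|^2}{\Delta^2}\Big)dm.
\end{equation}
If $b$ is non-extreme, the polynomials are dense in $\cH(b)$, and the shift $Sf=zf$ is bounded and satisfies $\|Sf\|_b\ge\|f\|_b$.

For a finite positive measure $\sigma$ on $\bT$ put
\[
\cC g(z)=\int\frac{g(t)\,d\sigma(t)}{1-\bar tz},\qquad M(\lambda)=\int\frac{d\sigma(t)}{|t-\lambda|^2},\qquad c_\lambda(t)=\frac{M(\lambda)^{-1/2}}{1-t\ol\lambda}.
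\]
If $\sigma$ is the Clark measure of $b$, its density is $w=\Delta^2/|1-b|^2$. The map $g\mapsto(1-b)\cC g$ is a coisometry of $L^2(\sigma)$ onto $\cH(b)$, and its adjoint takes $\kappa_n$ to a unimodular multiple of $c_{\lambda_n}$.

If $(a,b)$ is a corona pair, then $\cH(b)=P_+(\bar aH^2)$ with equivalent norms \cite[Chapter 28]{FM}. This space is $\cC L^2(\sigma)$ for $\sigma=|a|^2dm$.

\subsection{Multipliers}
Admissible functions are bounded:
\begin{equation}\label{bdd}
\|h\|_\infty\le2\|h\|_*.
\end{equation}
Indeed, testing on $k_\lambda^b$ and using $|1-\ol{b(\lambda)}b|\ge1-|b(\lambda)|$ gives $(1-|b(\lambda)|^2)P[h^2/\Delta^2](\lambda)\le4\|h\|_*^2$. Now take radial limits.

A \emph{double function} is $\psi=(\psi^+,\psi^-)$ with $\psi^+,\ol{\psi^-}\in H^\infty$. Double functions are added and multiplied componentwise. We write $\psi(\lambda)=\psi^+(\lambda)$ and, on $\bT$, $|\psi|=\max(|\psi^+|,|\psi^-|)$ and $[\psi]=\psi^+-\psi^-$. The \emph{jump} $[\psi]$ satisfies
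\begin{equation}\label{leib}
|[\psi\theta]|\le|[\psi]|\,|\theta|+|\psi|\,|[\theta]|.
\end{equation}

\begin{prop}\label{mult}
\begin{enumerate}[label=(\alph*)]
\item If $|\psi|\le C$ and $|[\psi]|\le h$ with $h$ admissible, then $\psi^+$ is a multiplier of $\cH(b)$ of norm $\lesssim C+\|h\|_*$.
\item Suppose that $\sum_n\|\varphi_nf\|_b^2\le N^2\|f\|_b^2$ for all $f\in\cH(b)$. Then there are double functions $\psi_n$ with $\psi_n^+=\varphi_n$ and $\|(\sum_n|[\psi_n]|^2)^{1/2}\|_*\le2N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $f^-$ minimize \eqref{E}. The identity
\[
\psi^-f^--\bar b\psi^+f=\psi^-(f^--\bar bf)-\bar b[\psi]f
\]
gives the required bound for $E(\psi^+f,\psi^-f^-)$.

(b) Put $\Phi=(\varphi_n)$. Testing on kernels gives $|\Phi|\le N$. Given $F\in\cH(b)$ with minimizer $F^-$, set $f=\ol{zF^-}$ and $f^-=\ol{zF}$. By \eqref{E}, $E(f,f^-)=\|F\|_b^2$, so $f\in\cH(b)$ and $\|f\|_b\le\|F\|_b$. Let $g_n^-$ be the minimizer for $\varphi_nf$. Then
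\[
\varphi_nf^--g_n^-=\varphi_n(f^--\bar bf)-(g_n^--\bar b\varphi_nf).
\]
After division by $\Delta$, this vector has norm at most $2N\|F\|_b$ in $L^2(\ell^2)$. Conjugating and multiplying by $\bar z$, we find $G_F\in L^2(\ell^2)$ with
\begin{equation}\label{GF}
\ol\Phi F-\Delta G_F\in H^2(\ell^2),\qquad\|G_F\|_2\le2N\|F\|_b.
\end{equation}
It suffices to find $V=(V_n)$ with $\ol\Phi-V\in H^2(\ell^2)$ and $\||V|\|_*\le2N$. Then $\psi_n^-=\varphi_n-\ol{V_n}$ is bounded by \eqref{bdd}, and has the required properties.

Suppose that $b$ is extreme. The function $F_0=k_0^b$ is invertible in $H^\infty$. By \eqref{GF}, each component of $\Delta(F_0G_F-FG_{F_0})$ lies in $H^1$. Since $\int\log\Delta=-\infty$, it vanishes. So $V=\Delta G_{F_0}/F_0$ satisfies $FV=\Delta G_F$ for all $F$, and $V$ is as required.

Suppose that $b$ is non-extreme, and put $\Gamma F=P_-(G_F\Delta/a)$. If $G\in L^2$ and $aG\in H^2$, then $G\in H^2$. Hence $\Gamma F$ does not depend on the choice of $G_F\in L^2(\ell^2)$ with $\ol\Phi F-\Delta G_F\in H^2(\ell^2)$. It follows that $\Gamma$ is linear, $\|\Gamma\|\le2N$, and $\Gamma SF=P_-(z\Gamma F)$.

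We recall the lifting argument for this situation (cf.\ \cite{TV}). Write $\Gamma F=\sum_{j\ge1}(\Gamma_jF)\bar z^j$, so that $\Gamma_jS=\Gamma_{j+1}$, and let $D=(4N^2-\Gamma^*\Gamma)^{1/2}$. Since $S$ is expansive,
\[
\|DSF\|^2\ge4N^2\|F\|_b^2-\sum_{j\ge2}\|\Gamma_jF\|^2\ge\|\Gamma_1F\|^2.
\]
So $\Gamma_1=XDS$ for a contraction $X$. The operator $\Gamma_0=XD$ satisfies $\Gamma_0S=\Gamma_1$ and $\sum_{j\ge0}\|\Gamma_jF\|^2\le4N^2\|F\|_b^2$. Iterating, we obtain $T:\cH(b)\to L^2(\ell^2)$ with $\|T\|\le2N$, $TS=zT$ and $P_-T=\Gamma$. By density of the polynomials, $TF=F\cdot T1$. Take $V=a\,T1$.
\end{proof}

\subsection{A minimax lemma}
For admissible $h$ and $W\in\cW$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
A_h(\lambda,r)^2\le\gamma_W(\lambda,r)\int W\frac{h^2}{\Delta^2}\,dm\le\gamma_W(\lambda,r)\|h\|_*^2.
\end{equation}
The following lemma is a converse.

\begin{lem}\label{minimax}
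Let $(\lambda_n,r_n)$ be a finite or infinite family with $\sum_n1/\gamma_W(\lambda_n,r_n)\le C$ for all $W\in\cW$. Then there are $h_n\ge0$, vanishing off $I_n=I(\lambda_n,r_n)$, with $A_{h_n}(\lambda_n,r_n)=1$ and $\|(\sum_nh_n^2)^{1/2}\|_*^2\le2C$.
\end{lem}

\begin{proof}
The function $W_0=|k_0^b|^2/\|k_0^b\|_b^2$ is bounded below by some $c>0$. Let $\mathcal V$ be the set of $v=(v_n)\in L^2(\ell^2)$ such that
\[
v_n\ge0,\qquad v_n=0\text{ off }I_n,\qquad A_{\Delta v_n}(\lambda_n,r_n)=1,\qquad\|v\|_2^2\le2C/c.
\]
It is convex and weakly compact. Given a bounded $W\in\cW$, put $W'=(W+W_0)/2$ and
\[
v_n=\frac{\one_{I_n}\Delta}{\gamma_{W'}(\lambda_n,r_n)\,W'\,|\zeta-\lambda_n|}.
\]
Then $\int W'v_n^2=1/\gamma_{W'}(\lambda_n,r_n)$. Hence $v\in\mathcal V$ and $\int W|v|^2\le2C$.

The integral $\int W|v|^2$ is affine in $W$, and convex and weakly lower semicontinuous in $v$. By the minimax theorem \cite{Fan}, a single $v\in\mathcal V$ satisfies $\int W|v|^2\le2C$ for all bounded $W\in\cW$. Linear combinations of kernels are bounded and dense in $\cH(b)$. So, by Fatou's lemma, the functions $h_n=\Delta v_n$ have the stated properties.
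\end{proof}

\section{Multiplier interpolation: proof of Theorem \ref{T1}}

For bounded $h\ge0$ and $\lambda,\mu\in\bD$, put $d=|\lambda-\mu|$ and
\[
d_h(\lambda,\mu)=\int_\bT\frac{|\lambda-\mu|\,h(\zeta)}{|\zeta-\lambda||\zeta-\mu|}\,dm(\zeta).
\]
Since $P_+[\psi]-\psi^+$ is constant, Cauchy's formula gives
\begin{equation}\label{jump}
|\psi(\lambda)-\psi(\mu)|\le d_{|[\psi]|}(\lambda,\mu).
\end{equation}
For all $r,K>0$ we also have
\begin{equation}\label{dA}
\frac d{d+r}A_h(\lambda,r)\le d_h(\lambda,\mu)\le2A_h(\lambda,Kd)+2A_h(\mu,Kd)+\frac{C\|h\|_\infty}K.
\end{equation}
The left inequality is immediate. For the right one, note that where $|\zeta-\lambda|\le|\zeta-\mu|$, the integrand is at most $h\min(2/|\zeta-\lambda|,\,d/|\zeta-\lambda|^2)$, and argue symmetrically on the rest of $\bT$.

For real $u\in L^\infty$ let
\[
G_u(z)=i\int_\bT\frac{\zeta+z}{\zeta-z}\,u(\zeta)\,dm(\zeta),
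\]
so that $\im G_u=P[u]$. We use twice the fact that for every complex $q\in L^1$ there is a function $s=\pm1$ with $|\int sq|\ge\frac12\int|q|$.

\begin{lem}\label{sep}
If $0\le h\le L$ and $d_h(\lambda,\mu)\ge\eta$, where $0<\eta\le1$, then there is a double function $\theta$ with $\theta(\lambda)=1$, $\theta(\mu)=0$, $|\theta|\le C$ and $|[\theta]|\le Ch$. Here $C$ depends only on $L$ and $\eta$.
\end{lem}

\begin{proof}
We have
\[
G_u(\lambda)-G_u(\mu)=2i(\lambda-\mu)\int\frac{\zeta u\,dm}{(\zeta-\lambda)(\zeta-\mu)}.
\]
Choosing signs and rescaling, we find a real $u$ with $|u|\le h$ and $|G_u(\lambda)-G_u(\mu)|=\eta$. The entire function
\[
\phi(z)=\frac{\sin(z-G_u(\mu))}{\sin(G_u(\lambda)-G_u(\mu))}
\]
and its derivative are bounded on $|\im z|\le L$ in terms of $L$ and $\eta$. Take $\theta=(\phi\circ G_u,\phi\circ\ol{G_u})$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
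By the open mapping theorem, for every $p$ and $\omega\in\{\pm1\}^p$ there is a multiplier $\varphi_\omega$ of norm at most a fixed $N$ with $\varphi_\omega(\lambda_n)=\omega_n$ for $n\le p$. Average $\omega_n\varphi_\omega$ over $\omega$, apply Bessel's inequality, and let $p\to\infty$ along a subsequence. This standard argument gives multipliers $\varphi_n$ with
\[
\varphi_n(\lambda_k)=\delta_{nk},\qquad\sum_n\|\varphi_nf\|_b^2\le N^2\|f\|_b^2.
\]
By Proposition \ref{mult}(b) and \eqref{jump}, there is an admissible $h_0$ with $d_{h_0}(\lambda_n,\lambda_k)\ge1$ for $n\ne k$. By \eqref{dA}, for a large fixed $K$ we have $A_{h_0}(\lambda,K|\lambda_n-\lambda_k|)\ge1/8$ for at least one $\lambda\in\{\lambda_n,\lambda_k\}$. With $\varepsilon=(8\|h_0\|_*)^{-2}$, inequality \eqref{CS} yields
\[
\min(\rho_n,\rho_k)\le K|\lambda_n-\lambda_k|.
\]
In particular, only finitely many $n$ have $\rho_n>1/8$. For these, $I(\lambda_n,K\rho_n)=\bT$ once $K\ge16$, and $\inf_W\gamma_W(\lambda_n,K\rho_n)>0$ by \eqref{CS} applied to $h_0$.

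For the other $n$, put $z_n=(1-2\rho_n)\lambda_n/|\lambda_n|$, so that $\rho_n\le|\lambda_n-z_n|\le2\rho_n$. Lemma \ref{minimax}, applied to the single point $\lambda_n$, gives $\tilde h_n$ with $A_{\tilde h_n}(\lambda_n,2\rho_n)=1$ and $\|\tilde h_n\|_*^2\le2/\varepsilon$. By \eqref{dA}, $d_{\tilde h_n}(\lambda_n,z_n)\ge1/3$. Lemma \ref{sep} and Proposition \ref{mult}(a) now give multipliers $\chi_n$ of uniformly bounded norm with $\chi_n(\lambda_n)=1$ and $\chi_n(z_n)=0$.

Apply Proposition \ref{mult}(b) to $(\chi_n\varphi_n)$. We get $u_n\ge0$ such that $(\sum u_n^2)^{1/2}$ is admissible and $d_{u_n}(\lambda_n,z_n)\ge1$. Since $|\zeta-z_n|\ge2\rho_n$, the integrand defining $d_{u_n}(\lambda_n,z_n)$ is at most $u_n/|\zeta-\lambda_n|$. By \eqref{bdd}, it is $\lesssim\rho_n/|\zeta-\lambda_n|^2$ when $|\zeta-\lambda_n|\ge4\rho_n$. After enlarging $K$ independently of $n$, we therefore have $A_{u_n}(\lambda_n,K\rho_n)\ge1/2$. By \eqref{CS},
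\[
\sum_{\rho_n\le1/8}\frac1{\gamma_W(\lambda_n,K\rho_n)}\le4\int\frac W{\Delta^2}\sum_nu_n^2\,dm\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Put $r_n=\min(K\rho_n,2)$ and take $h_n$ from Lemma \ref{minimax}. Only the upper bound on $A_h$ needs proof. If $r<\rho_n$, then $\gamma_W(\lambda_n,r)<\varepsilon$ for some $W$, so $A_h(\lambda_n,r)\le\sqrt\varepsilon\|h\|_*$ by \eqref{CS}. The part of $I(\lambda_n,r_n)$ where $|\zeta-\lambda_n|\ge\rho_n/2$ contributes $\lesssim K\|h\|_\infty$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
By normal families, it suffices to interpolate on finite subsets of $\Lambda$ with uniform bounds. Fix such a subset, numbered so that $r_1\ge r_2\ge\cdots$. Put $I_n=I(\lambda_n,r_n)$ and $L=\|h\|_\infty$. All constants below depend only on $K$ and $L$.

\smallskip\noindent\emph{Step 1.} We construct double functions $\psi_n$ with
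\begin{equation}\label{col}
\psi_n(\lambda_n)=1,\qquad\sum_n|\psi_n|^2\lesssim1,\qquad\sum_n|[\psi_n]|^2\lesssim h^2.
\end{equation}
By separation, boundedly many $n$ have $r_n>1/2$. For these take $\psi_n=1$, and omit them from the rest of this step. For the others, $|\zeta+\lambda_n|\ge1$ on $I_n$. So there is a real $u_n$ with $|u_n|=h_n$ such that $G_n=G_{u_n}$ satisfies $|G_n(\lambda_n)|\ge1/2$.

We claim that
\begin{equation}\label{tail}
\sum_{k\ge n}|G_k(\lambda_n)|^2\lesssim1.
\end{equation}
We have $|G_k(\lambda_n)|\le2\int h_k/|\zeta-\lambda_n|\,dm$. By Minkowski's inequality, the integrals over $I_n$ have $\ell^2$ norm at most $A_h(\lambda_n,r_n)\le K$. Since $m(I_k)\lesssim r_n$ for $k\ge n$, the Cauchy--Schwarz inequality gives
\[
\sum_{k\ge n}\Big(\int_{\bT\setminus I_n}\frac{h_k\,dm}{|\zeta-\lambda_n|}\Big)^2\lesssim r_n\int_{\bT\setminus I_n}\frac{h^2\,dm}{|\zeta-\lambda_n|^2}\lesssim1.
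\]
This proves \eqref{tail}. Now set
\[
Q_n=\sum_{k\ge n}G_k^2,\qquad\varphi_n=G_ne^{-Q_n}.
\]
By \eqref{tail}, $|\varphi_n(\lambda_n)|\gtrsim1$.

Write $G_k=X_k+iY_k$ and $s_n=\sum_{k\ge n}X_k^2$. We have $\sum Y_k^2\le L^2$ in $\bD$ and $\sum Y_k^2\le h^2$ on $\bT$. Hence $|e^{-Q_n}|\lesssim e^{-s_n}$. Moreover
\[
\sum_nX_n^2e^{-s_n}\le\sum_n(e^{-s_{n+1}}-e^{-s_n})\le1.
\]
It follows that $\sum|\varphi_n|^2\lesssim1$ in $\bD$. On $\bT$ we have $|\im Q_n|\le2\sqrt{s_n}\,h$, so
\[
|\im\varphi_n|\lesssim|Y_n|+|X_n|\sqrt{s_n}\,e^{-s_n}h.
\]
Since $se^{-s}\le1$, this gives $\sum|\im\varphi_n|^2\lesssim h^2$. Thus $\psi_n=(\varphi_n,\ol{\varphi_n})/\varphi_n(\lambda_n)$ satisfies \eqref{col}.

\smallskip\noindent\emph{Step 2.} For $k\ne n$, apply the left inequality in \eqref{dA} at the point with the smaller radius. It gives $d_h(\lambda_k,\lambda_n)\ge1/(1+K)$. By Lemma \ref{sep} there are $\theta_{kn}$ with
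\[
\theta_{kn}(\lambda_k)=1,\qquad\theta_{kn}(\lambda_n)=0,\qquad|\theta_{kn}|\lesssim1,\qquad|[\theta_{kn}]|\lesssim h.
\]
By \eqref{col} and \eqref{leib}, $\sum_k|\psi_k^2\theta_{kn}|\lesssim1$ and $\sum_k|[\psi_k^2\theta_{kn}]|\lesssim h$. Therefore
\[
\Pi_n=\prod_{k\ne n}(1-\psi_k^2\theta_{kn})
\]
satisfies $|\Pi_n|\lesssim1$ and, by telescoping, $|[\Pi_n]|\lesssim h$. Also $\Pi_n(\lambda_k)=\delta_{nk}$.

Given $|v_n|\le1$, put $\psi=\sum_nv_n\psi_n^2\Pi_n$. Then $\psi(\lambda_n)=v_n$. By \eqref{col} and \eqref{leib} again, $|\psi|\lesssim1$ and $|[\psi]|\lesssim h$. Proposition \ref{mult}(a) finishes the proof.
\end{proof}

\section{Universal interpolation: proof of Theorem \ref{T2}}

Let $\sigma$ be the Clark measure of $b$, with density $w$, and put $M_n=M(\lambda_n)$. Condition \eqref{CM} reads
\[
\sum_n\frac{|\cC g(\lambda_n)|^2}{M_n}\lesssim\|g\|^2_{L^2(\sigma)}.
\]
Each $W\in\cW$ equals $|1-b|^2|\cC g|^2$ for a vector-valued $g$ with $\|g\|_{L^2(\sigma)}\le1$, and then
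\begin{equation}\label{gam}
\gamma_W(\lambda,r)=\int_{I(\lambda,r)}\frac{w\,dm}{|\cC g|^2|\zeta-\lambda|^2}.
\end{equation}

\begin{lem}\label{weak}
Put
\[
\beta=\beta(g,\lambda,r)=|\cC g(\lambda)|+\int\frac{r\,|g(t)|\,d\sigma(t)}{|t-\lambda|(r+|t-\lambda|)}.
\]
Then $m\{\zeta\in I(\lambda,s):|\cC g(\zeta)|>\tau\beta\}\lesssim s/\tau$ for $0<s\le r$ and $\tau>0$.
\end{lem}

\begin{proof}
We may assume that $\tau$ is large. We have $\cC g(\zeta)-\cC g(\lambda)=(\zeta-\lambda)\,\cC\tilde g(\zeta)$, where $\tilde g=\bar tg/(1-\bar t\lambda)$. The part of $\tilde g$ on $\{|t-\lambda|\ge2r\}$ contributes $O(\beta)$ on $I(\lambda,r)$. The remaining part has norm at most $3\beta$ in $L^1(\sigma)$. Apply to it Kolmogorov's weak type inequality, which is valid for Cauchy integrals of Hilbert space valued measures, and use $|\zeta-\lambda|<s$.
\end{proof}

The next observation is known; see \cite{HNP,Fr}.

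\begin{lem}\label{schur}
An upper or lower Riesz bound for $(\kappa_n)$ in $\cH(b)$ implies the same bound for the normalized kernels of $H^2$ at $\Lambda$.
\end{lem}

\begin{proof}
The Gram matrix in $H^2$ is the Schur product of the Gram matrix in $\cH(b)$ and the Gram matrix of the normalized Szeg\H o kernels at the points $b(\lambda_n)$. The latter is positive semidefinite with unit diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The Gram matrix of $(\kappa_n)$ depends only on $\Lambda$ and on the values of $b$ on $\Lambda$. This gives (iii)$\Rightarrow$(i).

(i)$\Rightarrow$(ii). Condition \eqref{CM} is clear, and \eqref{C} follows from Lemma \ref{schur}. Put $e_n=(1-|b(\lambda_n)|^2)^{1/2}$. The lower Riesz bound in $\cH(b)$ and the upper one in $H^2$ give, for some $\delta>0$,
\[
\Big[\frac{1-b(\lambda_n)\ol{b(\lambda_k)}-\delta^2e_ne_k}{1-\lambda_n\ol{\lambda_k}}\Big]_{n,k}\ge0.
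\]
By the row-valued Nevanlinna--Pick theorem \cite{AM}, there are $b_1,q\in H^\infty$ with $|b_1|^2+|q|^2\le1$, $b_1(\lambda_n)=b(\lambda_n)$ and $q(\lambda_n)=\delta e_n$. Thus $b_1$ is non-extreme. Its mate is outer, so $|a_1|\ge|q|$ in $\bD$, which gives \eqref{ent}.

(ii)$\Rightarrow$(iii). We may assume $b_1=b$. We verify Theorem \ref{T1}(iii) with $r_n=2y_n$. The separation follows from \eqref{C}, and $A_h(\lambda_n,r_n)\lesssim\|h\|_\infty$ for any bounded $h$. By Lemma \ref{minimax}, it remains to bound $\sum_n1/\gamma_W(\lambda_n,r_n)$.

Let $\beta_n=\beta(g,\lambda_n,r_n)$. The Poisson kernel is at most twice the real part of the Cauchy kernel, so
\[
\beta_n\lesssim|\cC g(\lambda_n)|+|\cC(|g|)(\lambda_n)|.
\]
Hence $\sum\beta_n^2/M_n\lesssim1$ by \eqref{CM}.

Put $v=w/P[\sigma](\lambda_n)$. Since $1-b$ is outer, \eqref{ent} says that $P[\log v](\lambda_n)\ge-C$. Also $P[\log^+v](\lambda_n)\le P[v](\lambda_n)\le1$. Therefore $P[\log^-v](\lambda_n)\le C+1$. By Chebyshev's inequality and Lemma \ref{weak}, for a large fixed $\tau$ we have
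\[
w\ge e^{-\tau}P[\sigma](\lambda_n)\quad\text{and}\quad|\cC g|\le\tau\beta_n
\]
on at least half of $I(\lambda_n,2y_n)$. As $P[\sigma](\lambda_n)\simeq y_nM_n$, formula \eqref{gam} gives $\gamma_W(\lambda_n,r_n)\gtrsim M_n/\beta_n^2$, as needed.
\end{proof}

\section{Muckenhoupt weights: proofs of Theorems \ref{T3} and \ref{T4}}

We use the following standard properties of $w\in A_\infty$; see \cite[Chapter VI]{Ga} and \cite[Chapter 7]{Gr}. Put $U=P[\log w]$, and write $w(E)=\int_Ew\,dm$.
\begin{enumerate}[label=(A\arabic*)]
\item $\log w\in BMO$, so $|\nabla U|^2(1-|z|)\,dA$ is a Carleson measure for $H^2$.
\item $e^{U((1-t)\xi)}\simeq w(J)/m(J)$ for arcs $J$ centered at $\xi$ with $m(J)\simeq t$.
\item For some $\nu>0$, $w(E)/w(J)\lesssim(m(E)/m(J))^\nu$ whenever $E\subset J$.
\item $\int_J\mathcal M(w\one_J)\,dm\lesssim w(J)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator.
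\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T3}]
The properties in question are unchanged by passing to an equivalent norm, or by multiplying the space by a zero-free function. So the second case reduces to the first, for the function whose Clark measure is $|a|^2dm$.

Assume then that $\sigma=w\,dm$ with $w\in A_\infty$, and that \eqref{WS} and \eqref{CM} hold. We verify Theorem \ref{T1}(iii). We may discard finitely many points. Indeed, suppose that $\Lambda$ is multiplier interpolating and $\lambda_0\notin\Lambda$. Choose a multiplier with $\varphi(\lambda_n)=1/(\lambda_n-\lambda_0)$. Since $b$ is non-extreme, $1-(z-\lambda_0)\varphi$ is a multiplier, and it equals $0$ on $\Lambda$ and $1$ at $\lambda_0$.

\smallskip\noindent\emph{Step 1: the radii.} Assume $0\notin\Lambda$, and consider the probability measures $p_n=|c_{\lambda_n}|^2d\sigma$. For a small $\varepsilon>0$, choose $R_n>y_n$ with $p_n(I(\lambda_n,R_n))=\varepsilon$. We claim that
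\begin{equation}\label{Rsep}
|\lambda_n-\lambda_k|\ge\varepsilon\min(R_n,R_k),\qquad n\ne k.
\end{equation}
Suppose instead that $R_n\le R_k$ and $|\lambda_n-\lambda_k|<\varepsilon R_n$. The set $I(\lambda_n,R_n/2)$ has mass at most $\varepsilon$ for both $p_n$ and $p_k$. Off this set, $c_{\lambda_n}/c_{\lambda_k}$ is a constant times $1+O(\varepsilon)$. Hence $|\langle c_{\lambda_n},c_{\lambda_k}\rangle|\ge1-O(\varepsilon)$, which contradicts \eqref{WS} for small $\varepsilon$. Fix such an $\varepsilon$. By \eqref{Rsep} we may assume that all $R_n<1/8$.

Put $\xi_n=\lambda_n/|\lambda_n|$. Let $t_n$ be the largest $t\in[y_n,R_n]$ such that either $t=y_n$ or $t|\nabla U((1-t)\xi_n)|\ge1/2$. Set
\[
z_n=(1-t_n)\xi_n,\qquad r_n=2t_n,\qquad I_n=I(\lambda_n,r_n).
\]
The $r_n$ satisfy the separation condition by \eqref{Rsep}.

By (A2), $\mu(t):=w(I(\lambda_n,2t))/t^2\simeq e^{U((1-t)\xi_n)}/t$ on $[y_n,R_n]$. The choice of $t_n$ gives $\mu(t)\lesssim\mu(t_n)(t_n/t)^{1/2}$ on $[t_n,R_n]$. Summing over dyadic values of $t$, we get
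\[
p_n(I(\lambda_n,R_n)\setminus I_n)\lesssim\mu(t_n)/M_n\lesssim p_n(I_n).
\]
Consequently
\begin{equation}\label{mass}
p_n(I_n)\gtrsim1.
\end{equation}

\smallskip\noindent\emph{Step 2: $\sum r_n\delta_{z_n}$ is a Carleson measure for $H^2$.} For the indices with $z_n=\lambda_n$, this follows from \eqref{CM} and Lemma \ref{schur}. For the others, subharmonicity of $|\nabla U|^2$ gives
\[
t_n\lesssim\int_{|z-z_n|<t_n/2}|\nabla U|^2(1-|z|)\,dA.
\]
These disks have bounded overlap by \eqref{Rsep}, so (A1) applies.

\smallskip\noindent\emph{Step 3: $\beta_n=\beta(g,\lambda_n,r_n)$ satisfies $\sum\beta_n^2/M_n\lesssim\|g\|^2_{L^2(\sigma)}$.} The terms $|\cC g(\lambda_n)|$ are controlled by \eqref{CM}. For the integral terms, let $B_{nj}=I(\lambda_n,2^jr_n)$, where $j$ runs over the integers with $2y_n\le2^jr_n\le4$. These are arcs with $m(B_{nj})\simeq2^jr_n$, and
\begin{equation}\label{Bnj}
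\sum_j\frac{w(B_{nj})}{(2^jr_n)^2}\lesssim M_n.
\end{equation}
Let $g_{nj}$ be the $w$-average of $|g|$ over $B_{nj}$, and put $\omega_j=\min(1,4^{-j})$. The integral in $\beta_n$ is
\[
\lesssim\sum_j\omega_j^{1/2}g_{nj}\frac{w(B_{nj})}{2^jr_n}.
\]
By Cauchy--Schwarz and \eqref{Bnj}, it suffices to prove
\begin{equation}\label{emb}
\sum_{n,j}\omega_jw(B_{nj})g_{nj}^2\lesssim\|g\|^2_{L^2(\sigma)}.
\end{equation}

First, for every arc $J$,
\begin{equation}\label{pack}
\sum_{B_{nj}\subset J}\omega_jm(B_{nj})\lesssim m(J).
\end{equation}
Indeed, only points $\lambda_n$ within distance $O(m(J))$ of $J$ occur. Those with $r_n\le m(J)$ contribute $O(r_n)$ each, and Step 2 applies to them. Those with $r_n>m(J)$ are bounded in number by \eqref{Rsep}, and contribute $O(m(J))$ each.

Now use Carleson's embedding argument, splitting the level sets of a maximal function into arcs. Applied to \eqref{pack}, it gives
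\[
\sum_{B_{nj}\subset J}\omega_jw(B_{nj})\lesssim\int_J\mathcal M(w\one_J)\,dm\lesssim w(J),
\]
by (A4). Applied once more, to this last inequality, it bounds the left side of \eqref{emb} by $C\int(\mathcal M_w|g|)^2w\,dm$. Here $\mathcal M_w$ is the maximal operator with respect to $w\,dm$, which is bounded on $L^2(w)$. This proves \eqref{emb}.

\smallskip\noindent\emph{Step 4: conclusion.} Let $E=\{|\cC g|>\tau\beta_n\}$. By Lemma \ref{weak} and (A3), $w(E\cap B_{nj})\lesssim\tau^{-\nu}w(B_{nj})$ for $j\le0$. So $p_n(E\cap I_n)\lesssim\tau^{-\nu}$ by \eqref{Bnj}. For a large fixed $\tau$, \eqref{mass} and \eqref{gam} give
\[
\gamma_W(\lambda_n,r_n)\gtrsim M_n/\beta_n^2.
\]
Step 3 and Lemma \ref{minimax} now provide the functions $h_n$, with $h$ admissible.

It remains to bound $A_h(\lambda_n,r_n)$. Let $g=(1-t\ol{\lambda_n})^{-1}$ off $I(\lambda_n,R_n)$ and $g=0$ on that arc. Then $\|g\|_{L^2(\sigma)}^2=(1-\varepsilon)M_n$. For $\zeta\in I(\lambda_n,R_n/2)$ and $t\notin I(\lambda_n,R_n)$ we have $\re\frac{t-\lambda_n}{t-\zeta}\ge\frac23$, so $|\cC g(\zeta)|\gtrsim M_n$. Testing admissibility on $(1-b)\cC g$ gives
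\[
\int_{I(\lambda_n,R_n/2)}\frac{h^2}w\,dm\lesssim\frac1{M_n}.
\]
By Cauchy--Schwarz, $A_h(\lambda_n,R_n/2)\lesssim1$. Since $r_n\le2R_n$, the rest of $I_n$ contributes $O(\|h\|_\infty)$.
\end{proof}

\begin{rem}\label{R}
Suppose that $\cH(b)$ is a harmonically weighted Dirichlet space $\mathcal D(\mu)$. By \cite[Theorem 1.2]{BDL}, $(a,b)$ is a corona pair and $|a(z)|^{-2}\simeq1+\int|z-t|^{-2}d\mu(t)$ in $\bD$. Hence $|a(\zeta)|\lesssim|a(z)||\zeta-z|/(1-|z|)$ for a.e.\ $\zeta\in\bT$. The Poisson mean at $z$ of $\log|a/a(z)|$ is zero, and that of its positive part is bounded. So the same is true of its negative part. It follows that the supremum of $|a|^2$ on any arc is comparable to its geometric mean there. Thus $|a|^2\in A_\infty$, and Theorem \ref{T3} applies.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $s_k=10^{-k}$, $\xi_k=e^{i/k}$, $\xi_k'=e^{i(1/k+s_k)}$, and
\[
\sigma_0=\sum_{k\ge1}2^{-k}(\delta_{\xi_k}+\delta_{\xi'_k}).
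\]
Choose an inner $\Theta$ with $2\re\frac{1+\Theta}{1-\Theta}=P[\sigma_0]$. Then $b=(1+\Theta)/2$ has Clark measure $\sigma=m+\sigma_0$. Its mate is a unimodular multiple of $(1-\Theta)/2$, so $|a|+|b|\ge1$.

Let $e_k,e_k'\in L^2(\sigma)$ be the normalized indicators of $\{\xi_k\}$ and $\{\xi_k'\}$. By dominated convergence, $c_\lambda\to e_k$ as $\lambda\to\xi_k$ radially, and likewise at $\xi_k'$. Choose $\mu_k,\mu_k'$ on these radii, within $s_k$ of $\bT$, with
\[
\|c_{\mu_k}-e_k\|+\|c_{\mu'_k}-e_k'\|\le4^{-k}.
\]
The sum of the squared errors is less than $1$, so these kernels form a Riesz sequence. Hence $\{\mu_k,\mu_k'\}_k$ is universal interpolating.

Let $h$ be admissible. Testing on $(1-b)\cC e_k$ and using $w=1$ gives $\int h^2/|\zeta-\xi_k|^2\,dm\lesssim2^k$. Since $|\zeta-\xi_k|\le2|\zeta-\mu_k|$, we get
\[
A_h(\mu_k,r)\lesssim(2^kr)^{1/2},
\]
and similarly for $\mu_k'$. In Theorem \ref{T1}(iii), one of the two radii at $\mu_k,\mu_k'$ would be $O(10^{-k})$. The corresponding value of $A_h$ would then tend to $0$. So the sequence is not multiplier interpolating.

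Now add the points $\mu_k''=(1-s_k)e^{i(1/k+s_k/2)}$. The atoms $\xi_k$ and $\xi_k'$ contribute equal amounts, comparable to $2^{-k}s_k^{-2}$, to $M(\mu_k'')$. The rest of $\sigma$ contributes $O(s_k^{-1}+k^4)$. Hence
\[
c_{\mu_k''}=\frac{\eta_ke_k+\eta'_ke_k'}{\sqrt2}+O(5^{-k/2}),\qquad|\eta_k|=|\eta_k'|=1.
\]
For $k_0$ large, the sequence $\{\mu_k,\mu_k',\mu_k''\}_{k\ge k_0}$ therefore satisfies \eqref{WS} and \eqref{CM}. Its triples of kernels are asymptotically linearly dependent, so it is not universal interpolating.
\end{proof}

\section{Zeros of real order and random interpolation: proof of Corollary \ref{T5}}

Take $\sigma=w\,dm$ with $w=|a|^2$. Then $\cH(b)=\cC L^2(\sigma)$ with equivalent norms, and $\|k^b_\lambda\|_b^2\simeq M(\lambda)$. Since $a$ is outer, $|a(\lambda)|\simeq\prod_j|\lambda-\zeta_j|^{\alpha_j}$ in $\bD$. So \eqref{sum} is equivalent to $\sum y_n/|a(\lambda_n)|^2<\infty$.

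Given $\lambda$, let $\zeta_j$ be a nearest zero, and choose $d\in2^{\mathbb Z}$ with $d/2<|\lambda-\zeta_j|\le d$. Put
\[
E_{j,d}=\{t\in\bT:d/4<|t-\zeta_j|<2d\}.
\]
On this set, $w\lesssim d^{2\alpha_j}\simeq|a(\lambda)|^2$. Off it, $|t-\lambda|\gtrsim|t-\zeta_j|$. Also $\int w/|t-\zeta_j|^2\,dm<\infty$, because $\alpha_j>1/2$. Together with $P[w]\ge|a|^2$, this gives
\begin{equation}\label{pw}
M(\lambda)\simeq1+\frac{|a(\lambda)|^2}{1-|\lambda|},\qquad
|\cC g(\lambda)|\lesssim\|g\|_{L^2(\sigma)}+|P_+(gw\one_{E_{j,d}})(\lambda)|.
\end{equation}

Suppose that $\Lambda$ is universal interpolating. Then \eqref{C} holds by Lemma \ref{schur}. Applying \eqref{CM} to $f=1$ gives $\sum1/M(\lambda_n)<\infty$, and \eqref{sum} follows from \eqref{pw}.

Conversely, assume \eqref{C} and \eqref{sum}. Then $M(\lambda_n)\simeq|a(\lambda_n)|^2/y_n$, so \eqref{ent} holds with $b_1=b$. Group the points according to $(j,d)$, and use \eqref{pw} and Carleson's embedding theorem:
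\[
\sum_n\frac{|\cC g(\lambda_n)|^2}{M(\lambda_n)}\lesssim\|g\|_{L^2(\sigma)}^2+\sum_{j,d}d^{-2\alpha_j}\int_{E_{j,d}}|g|^2w^2\,dm\lesssim\|g\|^2_{L^2(\sigma)}.
\]
Thus \eqref{CM} holds, and $\Lambda$ is multiplier interpolating by Theorem \ref{T2}.

For the random statement we follow \cite{HL}. By the theorems of Cochran \cite{Co} and Rudowicz \cite{Ru}, condition \eqref{C} has probability $1$ if $\sum N_k^22^{-k}<\infty$, and probability $0$ otherwise. A series of independent variables $X_n\ge0$ converges almost surely if $\sum\mathbb E\min(X_n,1)<\infty$, and diverges almost surely otherwise. For $X_n=y_n/|\zeta_j-\lambda_n|^{2\alpha_j}$ we have
\[
\mathbb E\min(X_n,1)\simeq\int_0^\pi\min\Big(1,\frac{y_n}{(y_n+t)^{2\alpha_j}}\Big)dt\simeq y_n^{1/(2\alpha_j)},
\]
since $2\alpha_j>1$. This completes the proof. \qed

\begin{rem}
The bound $\alpha_j>1/2$ cannot be relaxed to $\alpha_j\geq1/2$. Let $|a|^2\simeq|1-\zeta|$ and $\lambda_n=1-\exp(-L^n)$. Then $M(\lambda_n)\simeq L^n$ and $|\langle c_{\lambda_n},c_{\lambda_k}\rangle|\lesssim L^{-|n-k|/2}$, with constants independent of $L\ge2$. For large $L$ the sequence is universal interpolating, hence multiplier interpolating by Theorem \ref{T3}. But the series \eqref{sum} diverges.
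\end{rem}

\end{document}
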